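\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\rr}^n}}
\def\cl{{\mathcal L}}
\def\az{\alpha}
\def\ls{\lesssim}
\def\glip{\mathrm{GLip}}
\def\gglip{\mathrm{GGLip}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A characterization of the Gaussian Lipschitz spaces\\
of all orders, with and without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}
Liu and Sj\"ogren described the Gaussian Lipschitz space of order
$\az\in(0,1)$, and later its unbounded counterpart, by pointwise continuity
conditions. We describe both spaces by finite differences for every $\az>0$,
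integers included. The result for bounded functions holds for all hypoelliptic
Ornstein-Uhlenbeck operators, and the result for unbounded functions holds for
all those with stable drift. Differences are needed only in the directions of
diffusion and along the drift. The proofs rest on a Liouville theorem and on an
approximation by functions with compact spectrum.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}.
Primary 26A16; Secondary 35H10, 46E35, 47D07.

\noindent{\it Key words and phrases}. Gaussian Lipschitz space, Zygmund class,
Ornstein-Uhlenbeck Poisson semigroup, higher order differences.
\end{minipage}
\end{center}

\section{Introduction and main results}

Harmonic analysis for the Gauss measure $\pi^{-n/2}e^{-|x|^2}dx$ in $\rn$ is
built on the operator $-\frac12\sum_i\partial_{x_i}^2+x\cdot\nabla$. We call it
the \emph{standard} operator. It is the case $Q=I$, $B=-I$ of the general
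\emph{Ornstein-Uhlenbeck operator}
\[
\cl=-\tfrac12\tr(Q\nabla^2)-Bx\cdot\nabla ,
\]
where $Q$ and $B$ are real $n\times n$ matrices and $Q$ is symmetric and
positive semidefinite. Let $V$ be the range of $Q$. We always assume that
\begin{equation}\label{kalman}
V+BV+\dots+B^{n-1}V=\rn,
\end{equation}
which is the usual hypoellipticity condition. The matrix $B$ is \emph{stable}
if all its eigenvalues have negative real part. The
\emph{Ornstein-Uhlenbeck semigroup} $T_s=e^{-s\cl}$ is
\[
T_sf(x)=\int_\rn f(e^{sB}x+y)\,d\gamma_s(y),\qquad s>0,
\]
where $\gamma_s$ is the centered Gaussian measure with covariance
$Q_s=\int_0^se^{rB}Qe^{rB^*}dr$. The \emph{Poisson semigroup} is
\[
P_tf(x)=\int_0^\infty\mu_t(s)\,T_sf(x)\,ds,\qquad
\mu_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)},\qquad t>0.
\]
Without loss of generality, functions are taken real-valued and Borel
measurable. We call $f$ \emph{admissible} if $P_t|f|(x)<\infty$ for all $t>0$
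and $x\in\rn$, that is, if its Poisson integral exists. For the standard
operator this means that
$\int e^{-|y|^2}(\log(e+|y|))^{-1/2}|f(y)|\,dy<\infty$; see
\cite[Theorem~1.1]{GHSTV}.

Fix $\az>0$, and let $\nu$ be the least integer greater than $\az$. For
admissible $f$, put
\[
[f]_\az=\sup_{t>0}\,t^{\nu-\az}\|\partial_t^\nu P_tf\|_\infty .
\]
The \emph{Gaussian Lipschitz space} $\glip_\az$ consists of the bounded $f$
with $[f]_\az<\infty$, and $\|f\|_{\glip_\az}=\|f\|_\infty+[f]_\az$. The
\emph{global Gaussian Lipschitz space} $\gglip_\az$ consists of all admissible
$f$ with $[f]_\az<\infty$. For the standard operator, the first space is due to
Gatto and Urbina \cite{GU}, and the second, with $\az<1$, to Liu and Sj\"ogren
\cite{LS2}.

Write $\Delta_hf(x)=f(x+h)-f(x)$. Let $h_x$ be the orthogonal projection of $h$
on the line $\rr x$, with $h_x=h$ if $x=0$, and let $h_x'=h-h_x$. For the
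standard operator and $0<\az<1$, Liu and Sj\"ogren \cite[Theorem~1.1]{LS1}
proved that $f\in\glip_\az$ exactly when
\begin{equation}\label{LS}
|\Delta_hf(x)|\le K\min\Big\{|h|^\az,\
\Big(\frac{|h_x|}{1+|x|}\Big)^{\az/2}+|h_x'|^\az\Big\}.
\end{equation}
In \cite{LS2} they found a corresponding description of $\gglip_\az$, again for
$\az<1$. Hong, Jing and Li \cite[Appendix~B]{HJL} recently remarked that no
characterization by differences seems to be available for $\az\ge1$. Our
purpose is to give one. The first result extends \eqref{LS} to all orders.

\begin{thm}\label{t1}
Let $\cl$ be the standard operator, let $\az>0$, and let $k>\az$ be an integer.
For a bounded function $f$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in\glip_\az$;
\item[\rm(ii)] after a change on a null set, $f$ is continuous and, for some $K$,
\begin{equation}\label{line}
|\Delta_h^kf(x)|\le K\min\Big\{|h|^\az,\
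\Big(\frac{|h_x|}{1+|x|}\Big)^{\az/2}+|h_x'|^\az\Big\},\qquad x,h\in\rn.
\end{equation}
\end{enumerate}
The norm $\|f\|_{\glip_\az}$ is equivalent to $\|f\|_\infty+\inf K$.
\end{thm}

Unbounded functions in $\gglip_\az$ can violate \eqref{line} even when $h$ is a
small multiple of $x$, as we show in Section~\ref{s6}. For such functions, and
for other operators, we take differences along the flow of the drift. Set
\[
U_sf(x)=f(e^{sB}x),\qquad s\in\rr.
\]
Given integers $k>\az$ and $m>\az/2$, consider the two conditions
\begin{align}
|\Delta_h^kf(x)|&\le K|h|^\az, && x\in\rn,\ h\in V,\label{trans}\\
|(U_s-I)^mf(x)|&\le Ks^{\az/2}, && x\in\rn,\ s>0.\label{flow}
\end{align}
For the standard operator, \eqref{flow} involves the values of $f$ on the
geometric progression $x,e^{-s}x,\dots,e^{-ms}x$. Our main result is the
following.

\begin{thm}\label{t2}
Assume \eqref{kalman}. Let $\az>0$, and let $k>\az$ and $m>\az/2$ be integers.
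\begin{enumerate}
\item[\rm(a)] A bounded function $f$ is in $\glip_\az$ if and only if, after a
change on a null set, it is continuous and satisfies \eqref{trans} and
\eqref{flow} for some $K$. The norm $\|f\|_{\glip_\az}$ is equivalent to
$\|f\|_\infty+\inf K$.
\item[\rm(b)] Let $B$ be stable. An arbitrary function $f$ is in $\gglip_\az$
if and only if, after a change on a null set, it is continuous and satisfies
\eqref{trans} and \eqref{flow} for some $K$. The seminorm $[f]_\az$ is
equivalent to $\inf K$.
\end{enumerate}
\end{thm}

The conditions contain no derivatives and no mixed differences, although the
translations do not commute with the flow and $V$ may be a single line. Part
(a) also shows that $\glip_\az$ depends on $Q$ only through $V$, and that it
does not change when $B$ is multiplied by a nonzero real number. In particular,
the standard operator and the inverse Gaussian operator ($Q=B=I$) have the same
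bounded Lipschitz spaces of every order.

Besides \cite{LS1,LS2}, the closest earlier work comes from interpolation
theory. For invertible $Q$ and $0<\theta<1$, Da Prato and Lunardi \cite{DPL}
described the real interpolation space $(C_b,D(\cl))_{\theta,\infty}$ by
H\"older regularity of order $2\theta$ together with the condition
$\|U_sf-f\|_\infty=O(s^\theta)$. Lunardi treated the hypoelliptic case, using
anisotropic H\"older spaces, in \cite{L1}, and generalized Mehler semigroups in
\cite{L2}. In view of the general theory of fractional powers \cite{Ko}, the
range $\az<2$ of Theorem~\ref{t2}(a) should therefore be regarded as
essentially known. At higher orders, that theory leads to conditions on
$\cl^jf$ rather than on $f$. The intrinsic H\"older spaces of higher order on
homogeneous Kolmogorov groups \cite{PPP,Pe}, where $B$ is nilpotent, are also
defined recursively through derivatives. On stratified groups, Krantz \cite{Kr}
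showed that Lipschitz regularity of any order can be tested along the
generating directions separately, and Theorem~\ref{t2} is in the same spirit.
As far as we know, (a) is new for $\az\ge2$ and (b) is new for $\az\ge1$, even
for the standard operator. For general $Q$ and $B$, we know of no earlier
version of (b) at any order.

Theorems \ref{t1} and \ref{t2} will follow from two approximation theorems, for
which we fix some notation. Constants $C,c>0$ may depend on $n,Q,B,\az,k,m$ and
on the orders and exponents in the estimate at hand, but not on $f$ or on the
variables. We write $X\ls X'$ for $X\le CX'$, and $X\simeq X'$ if also
$X'\ls X$. Let $v_1,\dots,v_n$ be the columns of $Q^{1/2}$; they span $V$. With
$\partial_v=v\cdot\nabla$,
\begin{equation}\label{sq}
\cl=-\frac12\sum_{i=1}^n\partial_{v_i}^2-Y,\qquad\text{where } Y=Bx\cdot\nabla .
\end{equation}
A \emph{monomial} $D$ is a formal product of factors $\partial_{B^jv_i}$ with
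$j\ge0$. Such a factor is given the weight $2j+1$, and the \emph{weight} $w(D)$
is the sum of the weights of the factors. Thus $w(D)=0$ only for the empty
product $D=I$.

\begin{thm}\label{t3}
Let $f\in\gglip_\az$, and assume that $f$ is bounded or $B$ is stable. Then the
functions
\[
f_t=\sum_{q=0}^{\nu-1}\frac{(-t)^q}{q!}\,\partial_t^qP_tf,\qquad t>0,
\]
are smooth. After a change of $f$ on a null set,
$|f(x)-f_t(x)|\ls[f]_\az t^\az$ for all $x$ and $t$. Moreover, for monomials
$D$ and integers $l\ge0$, the following hold.
\begin{enumerate}
\item[\rm(a)] If $f$ is bounded, $N>\az$ and $w(D)+2l\le N$, then
$\|DY^lf_t\|_\infty\ls\|f\|_{\glip_\az}t^{\az-N}$ for $0<t\le1$.
\item[\rm(b)] If $B$ is stable and $w(D)+2l=N>\az$, then
$\|DY^lf_t\|_\infty\ls[f]_\az t^{\az-N}$ for all $t>0$.
\end{enumerate}
\end{thm}

Let $\mathcal O$ be the class of smooth functions whose derivatives of every
order $\ge0$ have at most polynomial growth.

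\begin{thm}\label{t4}
Let $f$ be continuous and satisfy \eqref{trans} and \eqref{flow}.
\begin{enumerate}
\item[\rm(a)] If $f$ is bounded, there are $F_t\in\mathcal O$, $0<t\le1$, such that
\[
\|f-F_t\|_\infty+t^{2m}\|\cl^mF_t\|_\infty\ls(K+\|f\|_\infty)\,t^\az .
\]
\item[\rm(b)] If $B$ is stable, there are $F_t\in\mathcal O$, $t>0$, such that
\[
\|f-F_t\|_\infty+t^{2m}\|\cl^mF_t\|_\infty\ls Kt^\az .
\]
\end{enumerate}
\end{thm}

The derivative estimates in Theorem \ref{t3} use the semigroup argument of
\cite[Section~V.4]{St} and \cite[Proposition~3.2]{LS1}. The additional
ingredient is a Liouville theorem for admissible functions, which takes the
place of the kernel estimates in \cite{LS2}. For Theorem \ref{t4}, we alternate
between cutting off the spectrum of $f$ in the directions of $V$ and moving it
by the flow. After $n$ cuts, the spectrum is confined in all directions, at the
correct anisotropic scales. The transport of Fourier supports by the drift is
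also used in the Littlewood-Paley theory of kinetic equations; see for instance
\cite{HZZZ}. The averaged differences we employ are the classical Jackson and
Steklov means \cite{DL,Ni}.

Section \ref{s2} collects facts about the weights and the two semigroups. In
Section \ref{s3} we derive Theorems \ref{t1} and \ref{t2} from Theorems
\ref{t3} and \ref{t4}, which are proved in Sections \ref{s4} and \ref{s5}.
Section \ref{s6} gives examples showing the role of the various hypotheses.

\section{Auxiliary results}\label{s2}

We use three classical facts; for the first two see \cite{DL,Ni}. The
\emph{spectrum} $\spec g$ of a tempered distribution $g$ is the support of its
Fourier transform. If it is compact, then $g\in\mathcal O$.
\begin{itemize}
\item \emph{Bernstein's inequality.} If $g$ is bounded, $\spec g$ is compact
and $|\xi\cdot v|\le\lambda$ on $\spec g$, then
$\|\partial_vg\|_\infty\le\lambda\|g\|_\infty$.
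\item \emph{The Landau-Kolmogorov inequality.} If $\phi$ is of class $C^p$ on a
line or half-line, and $\phi$ and $\phi^{(p)}$ are bounded, then
$\|\phi^{(l)}\|_\infty\le C_p\|\phi\|_\infty^{1-l/p}\|\phi^{(p)}\|_\infty^{l/p}$
for $0<l<p$.
\item \emph{Kolmogorov's equations.} If $g$ has polynomial growth, then
$\partial_sT_sg=-\cl T_sg$ for $s>0$. If $g\in\mathcal O$, then also
$\partial_sT_sg=-T_s\cl g$ for $s\ge0$. Both hold pointwise.
\end{itemize}

\begin{lem}\label{alg}
For a monomial $D$ and $l\ge0$, the operator $D\cl^l$ is a linear combination
of operators $D'Y^{l'}$, where $D'$ is a monomial and $w(D')+2l'=w(D)+2l$. The
same holds with $\cl$ and $Y$ interchanged.
\end{lem}

\begin{proof}
One has $[\partial_v,Y]=\partial_{Bv}=-[\partial_v,\cl]$. Give $Y$ and $\cl$
the weight $2$. Then \eqref{sq} and these commutation relations preserve the
total weight. Expand the power by \eqref{sq}, and move all factors
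$\partial_{B^jv_i}$ to the left.
\end{proof}

The frequencies belonging to the scale $t\in(0,1]$ are described by
\[
\rho_t(\xi)=\max_{1\le i\le n,\ 0\le j<n}t^{2j+1}|\xi\cdot B^jv_i|,
\qquad\xi\in\rn .
\]
By \eqref{kalman} this is a norm. It increases with $t$, and
\begin{equation}\label{low}
t^{2n-1}|\xi|\ls t^{2n-1}\rho_1(\xi)\le\rho_t(\xi).
\end{equation}

\begin{lem}\label{norms}
Let $0<t\le1$ and $\xi\in\rn$.
\begin{enumerate}
\item[\rm(i)] For every $j\ge0$, one has
$t^{2j+1}|\xi\cdot B^jv_i|\le C_j\rho_t(\xi)$. Further,
$\rho_t(e^{rt^2B^*}\xi)\le e^{C|r|}\rho_t(\xi)$ for $r\in\rr$.
\item[\rm(ii)] There is $t_0\in(0,1/2]$, depending only on $Q$, $B$ and $m$,
such that for $t\le t_0$ and any $n$ distinct integers
$r_1,\dots,r_n\in[-nm,0]$,
\[
\rho_t(\xi)\ls\max_{i,p}\,t\,|\xi\cdot e^{r_pt^2B}v_i| .
\]
\item[\rm(iii)] $\rho_t(\xi)^2\ls\xi\cdot Q_{t^2}\xi$.
\end{enumerate}
\end{lem}

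\begin{proof}
The first claim in (i) is trivial for $j<n$ and follows from \eqref{low} for
$j\ge n$. It gives $\rho_t(t^2B^*\xi)\le C\rho_t(\xi)$, and the exponential
series gives the second claim.

By Taylor's formula and \eqref{low}, for $|r|\le nm$,
\[
t\,\xi\cdot e^{rt^2B}v_i=\pi_i(r)+O\big(t^2\rho_t(\xi)\big),\qquad
\pi_i(r)=\sum_{j=0}^{n-1}\frac{r^j}{j!}\,t^{2j+1}\xi\cdot B^jv_i .
\]
All norms on the polynomials of degree less than $n$ are equivalent, and there
are only finitely many choices of $r_1,\dots,r_n$. Hence
\[
\rho_t(\xi)\simeq\max_{i,p}|\pi_i(r_p)|\simeq\max_i\|\pi_i\|_{L^2(0,1)} .
\]
If $t_0$ is small and $t\le t_0$, the error $O(t^2\rho_t(\xi))$ can be absorbed
in both comparisons. This proves (ii). It also proves (iii) for $t\le t_0$,
because
\[
\xi\cdot Q_{t^2}\xi=\sum_i\int_0^1|t\,\xi\cdot e^{rt^2B}v_i|^2\,dr .
\]
For $t_0<t\le1$, use $\rho_t\ls\rho_{t_0}$ and $Q_{t^2}\ge Q_{t_0^2}$.
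\end{proof}

The probability densities $\mu_t$ satisfy $\mu_t*\mu_\tau=\mu_{t+\tau}$.
Direct computation gives, for integers $q\ge0$ and real $a\ge0$,
\begin{equation}\label{mu}
\partial_t^2\mu_t=\partial_s\mu_t,\qquad
|\partial_t^q\mu_t|\ls t^{-q}\mu_{t/2},\qquad
\int_0^\infty\mu_t(s)s^{-a/2}\,ds=C_at^{-a}.
\end{equation}
In particular,
\begin{equation}\label{an}
\|\partial_t^qP_tg\|_\infty\ls t^{-q}\|g\|_\infty,\qquad t>0 .
\end{equation}
If $B$ is stable, then $\|e^{sB}\|\ls e^{-cs}$ and $Q_s$ increases to an
invertible matrix $Q_\infty$. In that case $T_s|g|(x)$ is bounded in $s$
whenever $g$ has polynomial growth, so such a $g$ is admissible.

The short-time bounds for $T_s$ in the next proof are well known; see
\cite{L1}. We include the argument, since we also need it for unbounded
functions.

\begin{prop}\label{smooth}
\begin{enumerate}
\item[\rm(i)] If $g$ is bounded, then $P_tg(x)$ is smooth in $(t,x)$,
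$\partial_t^2P_tg=\cl P_tg$, and
\begin{equation}\label{DP}
\|D\partial_t^qP_tg\|_\infty\ls t^{-w(D)-q}\|g\|_\infty,\qquad0<t\le1 .
\end{equation}
\item[\rm(ii)] If $B$ is stable, then \eqref{DP} holds for all $t>0$, and
$\|\nabla P_tg\|_\infty\ls t^{-N}\|g\|_\infty$ for all $t>0$ and each
$N\ge2n-1$.
\item[\rm(iii)] If $B$ is stable and $g(x)=O(1+|x|)$, then $P_tg(x)$ is smooth
in $(t,x)$ and $\partial_t^2P_tg=\cl P_tg$. Moreover,
$D\partial_t^qP_tg(x)\to0$ as $t\to\infty$ whenever $w(D)+q>0$.
\end{enumerate}
\end{prop}

\begin{proof}
With $\Phi$ the standard normal density in $\rn$,
\[
T_sg(x)=\int g(Q_s^{1/2}z)\,\Phi(z-Q_s^{-1/2}e^{sB}x)\,dz .
\]
Therefore, for any vectors $a_1,\dots,a_p$,
\begin{equation}\label{DT}
|\partial_{a_1}\cdots\partial_{a_p}T_sg(x)|\ls
\prod_{\ell=1}^p|Q_s^{-1/2}e^{sB}a_\ell|
\int|g(e^{sB}x+Q_s^{1/2}z)|\,(1+|z|)^p\,\Phi(z)\,dz .
\end{equation}
For $s\le1$, Lemma \ref{norms}(i) and (iii) give
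\[
|Q_s^{-1/2}e^{sB}B^jv_i|
=\sup_{\xi\ne0}\frac{|e^{sB^*}\xi\cdot B^jv_i|}{(\xi\cdot Q_s\xi)^{1/2}}
\ls s^{-(2j+1)/2}.
\]
Hence $\|DT_sg\|_\infty\ls s^{-w(D)/2}\|g\|_\infty$ for $s\le1$. For $s>1$,
writing $T_s=T_1T_{s-1}$ gives $\|DT_sg\|_\infty\ls\|g\|_\infty$. Every partial
derivative is a linear combination of monomials, by \eqref{kalman}. So we may
differentiate under the integral defining $P_tg$, and \eqref{mu} yields
\eqref{DP}. The equation $\partial_t^2P_tg=\cl P_tg$ follows from \eqref{mu},
an integration by parts in $s$ and Kolmogorov's equation.

If $B$ is stable, then $\|Q_s^{-1/2}e^{sB}\|\ls e^{-cs}$ for $s\ge1$. Thus, for
all $s>0$ and $N\ge2n-1$,
\[
\|DT_sg\|_\infty\ls s^{-w(D)/2}\|g\|_\infty,\qquad
\|\nabla T_sg\|_\infty\ls s^{-N/2}\|g\|_\infty,
\]
and (ii) follows. In (iii), the integral in \eqref{DT} is $O(1+|x|)$ uniformly
in $s$. The same argument then applies, and gives
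$D\partial_t^qP_tg(x)=O(t^{-w(D)-q}(1+|x|))$.
\end{proof}

\begin{prop}\label{adm}
Let $f$ be admissible, and put $u(t,x)=P_tf(x)$.
\begin{enumerate}
\item[\rm(i)] For each $x$, the function $u(\cdot,x)$ is smooth. As
$t\to\infty$, one has $u(t,x)=o(t)$ and $\partial_t^qu(t,x)\to0$ for $q\ge1$.
Further, $\partial_t^qu(t+\tau,\cdot)=P_\tau[\partial_t^qu(t,\cdot)]$ for
$q\ge0$ and $t,\tau>0$.
\item[\rm(ii)] $P_tf\to f$ locally in measure as $t\to0$.
\item[\rm(iii)] If $B$ is stable and $P_1f=f$ everywhere, then $f$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The quotient $\mu_t(s)/t$ decreases to $0$ as $t$ increases to $\infty$. By
dominated convergence, so does $P_t|f|(x)/t$. Together with \eqref{mu}, this
justifies differentiation under the integral sign, and
$|\partial_t^qu|\ls t^{-q}P_{t/2}|f|$. The limits follow. Fubini's theorem
gives $u(t+\tau,\cdot)=P_\tau u(t,\cdot)$, and the same majorants allow us to
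differentiate this identity in $t$.

(ii) Since $T_s|f|(0)<\infty$ for some $s$, we have
$\int|f(y)|e^{-a|y|^2}dy<\infty$ for some $a$. Fix $R\ge1$, and write
$f=g_1+g_2$ with $g_1=f\chi_{\{|y|\le4R\}}$. Then $g_1\in L^1$, so
$T_sg_1\to g_1$ in $L^1$ as $s\to0$. By \eqref{low} and Lemma \ref{norms}(iii),
$cs^{2n-1}I\le Q_s\le CsI$ for $s\le1$. For small $s$, $|x|\le R$ and $|y|>4R$,
the kernel of $T_s$ is therefore at most $Cs^{-n^2}e^{-c|y|^2/s}$. Hence
$T_sg_2\to0$ uniformly for $|x|\le R$.

It follows that, for a small fixed $s_0$, the integral
$\int_0^{s_0}\mu_t(s)T_sf\,ds$ tends to $f$ in $L^1(\{|x|\le R\})$ as $t\to0$.
The integral over $s>s_0$ is at most $te^{1/(4s_0)}P_1|f|$ in absolute value,
and so it tends to $0$ pointwise.

(iii) Let $a\in\rr$ and $g=|f-a|$. Then $\psi=P_1g-g\ge0$, and by (i)
\[
\sum_{j=1}^{N-1}P_j\psi(0)=P_Ng(0)-P_1g(0)=o(N),\qquad N\to\infty .
\]
Let $\gamma_\infty$ be the centered Gaussian measure with covariance
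$Q_\infty$. Fatou's lemma gives
$\liminf_{s\to\infty}T_s\psi(0)\ge\int\psi\,d\gamma_\infty$. The mass of
$\mu_j$ escapes to infinity as $j\to\infty$, so also
$\liminf_jP_j\psi(0)\ge\int\psi\,d\gamma_\infty$. Consequently $\psi=0$ almost
everywhere.

At a point $x$ where $\psi(x)=0$, we have $|P_1(f-a)(x)|=P_1|f-a|(x)$. The
kernel of $P_1$ is strictly positive, so either $f\ge a$ a.e.\ or $f\le a$ a.e.
Since $a$ is arbitrary, $f$ is constant a.e., and then everywhere because
$f=P_1f$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

Here Theorems \ref{t3} and \ref{t4} are taken for granted. We begin with the
general result.

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $\|f\|_{\glip_\az}\le1$ in case (a), and that $f$ is admissible
with $[f]_\az\le1$ in case (b). Change $f$ on a null set as in Theorem
\ref{t3}. It is then the uniform limit of the $f_t$, and so it is continuous.

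For $h\in V$, the operator $\partial_h^k$ is a linear combination of monomials
of weight $k$, with coefficients $O(|h|^k)$. Also,
$\partial_rU_rg=U_rYg$ for smooth $g$. Theorem \ref{t3} thus gives
\begin{align*}
\|\Delta_h^kf\|_\infty&\le2^k\|f-f_t\|_\infty+\|\partial_h^kf_t\|_\infty
\ls t^\az+|h|^kt^{\az-k},\\
\|(U_s-I)^mf\|_\infty&\le2^m\|f-f_t\|_\infty+s^m\|Y^mf_t\|_\infty
\ls t^\az+s^mt^{\az-2m},
\end{align*}
for $t\le1$ in case (a) and for all $t$ in case (b). Take $t=|h|$ and
$t=\sqrt s$, respectively. In case (a), the values $|h|>1$ and $s>1$ are
covered by the boundedness of $f$. This proves \eqref{trans} and \eqref{flow}
with $K\ls1$.

Conversely, let $f$ be continuous and satisfy \eqref{trans} and \eqref{flow}.
Put
\begin{equation}\label{Kprime}
K'=K+\|f\|_\infty\ \text{ in case (a)},\qquad K'=K\ \text{ in case (b)}.
\end{equation}
In case (b), Theorem \ref{t4} shows that $f$ has polynomial growth, so $f$ is
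admissible. Fix $t$ in the range given by that theorem, and let $F=F_t$.

For fixed $x$, the function $\phi(s)=T_sF(x)$ is smooth and bounded on
$[0,\infty)$, and $\phi^{(m)}(s)=(-1)^mT_s\cl^mF(x)$ is bounded. The
intermediate derivatives are bounded by the Landau-Kolmogorov inequality. Using
\eqref{mu} and integrating by parts $m$ times, we get
$\partial_\tau^{2m}P_\tau F=P_\tau\cl^mF$ for $\tau>0$. Setting $\tau=t$ and
applying \eqref{an} to $f-F$, we obtain
\[
\|\partial_t^{2m}P_tf\|_\infty\ls t^{-2m}\|f-F\|_\infty+\|\cl^mF\|_\infty
\ls K't^{\az-2m}.
\]
In case (a), the resulting bound holds also for $t>1$, by \eqref{an}. Now
$2m\ge\nu>\az$. By Proposition \ref{adm}(i) we may integrate $2m-\nu$ times
from $t$ to $\infty$, which gives $[f]_\az\ls K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Now $V=\rn$ and $Y=-E$, where $E=x\cdot\nabla$.

Assume (i), with $\|f\|_{\glip_\az}=1$. Theorem \ref{t2}(a) gives the
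continuity of $f$ and the bound $|\Delta_h^kf(x)|\ls|h|^\az$. It remains to
show, for $h\ne0$, that
\begin{equation}\label{aim}
|\Delta_h^kf(x)|\ls\delta^\az,\qquad\text{where }
\delta=\Big(\frac{|h_x|}{1+|x|}\Big)^{1/2}+|h_x'| .
\end{equation}
If $\delta>1/(2k)$, this holds because $f$ is bounded. If $\delta\le1/(2k)$ and
$|x|\le1$, it holds because $|h|\le3\delta$.

So let $\delta\le1/(2k)$ and $|x|>1$. Write $h=\lambda x+h'$ with $h'=h_x'$.
Then $|\lambda|\le2\delta^2$ and $|h'|\le\delta$. By Theorem \ref{t3},
\[
|\Delta_h^kf(x)|\ls\delta^\az+
\sup_{0\le\theta\le k}|\partial_h^kf_\delta(x+\theta h)| .
\]
Put $z=x+\theta h$. Then $h=(\lambda z+h')/(1+\theta\lambda)$ and
$|\theta\lambda|\le1/2$. The $l$th differential of a smooth function $g$ at
$z$, evaluated at $(z,\dots,z)$, equals $[E(E-1)\cdots(E-l+1)g](z)$. Hence
\[
\partial_h^kf_\delta(z)=(1+\theta\lambda)^{-k}\sum_{l=0}^k\binom kl\lambda^l
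\big[E(E-1)\cdots(E-l+1)\,\partial_{h'}^{k-l}f_\delta\big](z).
\]
Since $E\partial_{h'}=\partial_{h'}(E-1)$, the bracket is a linear combination
of the functions $\partial_{h'}^{k-l}Y^pf_\delta$ with $p\le l$. By Theorem
\ref{t3}(a) with $N=k+l$, the $l$th term is at most
$C\delta^{2l}\delta^{k-l}\delta^{\az-k-l}=C\delta^\az$. This proves
\eqref{aim}, and thus (ii).

Now assume (ii), with $K+\|f\|_\infty\le1$. Then \eqref{trans} holds. By
Theorem \ref{t2}(a), it suffices to verify \eqref{flow} with $m=k$, up to a
constant factor. We may assume that $s\le1$ and $x\ne0$. The function
$\phi(r)=f(rx)$ satisfies $|\Delta_\epsilon^k\phi(r)|\le\epsilon^{\az/2}$ for
$r\ge1$ and $\epsilon>0$, by \eqref{line}. Consider the Steklov mean
\[
\phi_s(r)=\sum_{j=1}^k(-1)^{j+1}\binom kj
\int_{[0,1]^k}\phi\big(r+js(\theta_1+\dots+\theta_k)\big)\,d\theta,\qquad r\ge1 .
\]
We have $|\phi-\phi_s|\ls s^{\az/2}$. The $k$th derivative of the $j$th
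integral is $(js)^{-k}\Delta_{js}^k\phi(r)$, so
$|\phi_s^{(k)}|\ls s^{\az/2-k}$. Since $|\phi_s|\ls1\le s^{\az/2-k}$, the
Landau-Kolmogorov inequality gives the same bound for all derivatives of order
at most $k$.

The $k$th derivative of $\sigma\mapsto\phi_s(e^\sigma)$ is therefore
$O(s^{\az/2-k})$ on $[0,k]$. Since $U_{-\sigma}f(x)=\phi(e^\sigma)$, we
conclude that
\[
|(U_{-s}-I)^kf(x)|\ls s^{\az/2}+s^ks^{\az/2-k}\ls s^{\az/2}.
\]
Finally, $(U_s-I)^k=(-1)^kU_{ks}(U_{-s}-I)^k$, and \eqref{flow} follows.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

Let $u(t,x)=P_tf(x)$ and $A=[f]_\az$. By Proposition \ref{adm}(i),
\begin{equation}\label{split}
\partial_t^{\nu+q}u(t,\cdot)=
\partial_\tau^qP_\tau\big[(\partial_t^\nu u)(t/2,\cdot)\big]\Big|_{\tau=t/2},
\qquad q\ge0 .
\end{equation}
The function in brackets is in $L^\infty$. So Proposition \ref{smooth} shows
that the left-hand side is smooth in $x$ and that
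\begin{equation}\label{high}
\|D\partial_t^{\nu+q}u(t,\cdot)\|_\infty\ls At^{\az-w(D)-\nu-q}.
\end{equation}
This holds for $t\le1$, and for all $t>0$ if $B$ is stable.

For $0<\epsilon<t$, Taylor's formula reads
\[
u(\epsilon,x)=\sum_{q=0}^{\nu-1}\frac{(\epsilon-t)^q}{q!}\partial_t^qu(t,x)
+\frac{(-1)^\nu}{(\nu-1)!}\int_\epsilon^t(\tau-\epsilon)^{\nu-1}
\partial_\tau^\nu u(\tau,x)\,d\tau .
\]
The integrand is at most $A\tau^{\az-1}$ in absolute value, so $u(\epsilon,x)$
has a limit as $\epsilon\to0$ for every $x$. By Proposition \ref{adm}(ii), the
limit equals $f(x)$ a.e., and we redefine $f$ to be this limit. Then
\begin{equation}\label{close}
|f(x)-f_t(x)|\ls At^\az,\qquad x\in\rn,\ t>0 .
\end{equation}

To continue, we need an a priori bound on the growth of $f$.

\begin{lem}\label{growth}
If $B$ is stable, then $f(x)=O(1+|x|)$.
\end{lem}

\begin{proof}
By \eqref{split} and Proposition \ref{smooth}(ii) with $N$ large,
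$\|\nabla\partial_t^\nu u(t,\cdot)\|_\infty\ls At^{-\nu-1}$ for $t\ge1$. Put
$z(t,x)=u(t,x)-u(t,0)$. Integrating from $t$ to $\infty$, as Proposition
\ref{adm}(i) permits, we get
\begin{equation}\label{z}
|\partial_t^qz(t,x)|\ls At^{-q-1}|x|,\qquad1\le q\le\nu,\ t\ge1 .
\end{equation}
Hence $b(x)=\lim_{t\to\infty}z(t,x)$ exists, and
\begin{equation}\label{b}
|z(t,x)-b(x)|\ls A|x|/t,\qquad t\ge1 .
\end{equation}
The functions $z(1,\cdot)$ and $|x|$ are admissible, so $b$ is admissible. Now
\[
P_1[z(t,\cdot)](x)=z(t+1,x)+u(t+1,0)-u(t,0).
\]
As $t\to\infty$, the left-hand side tends to $P_1b(x)$ by \eqref{b}. The
right-hand side tends to $b(x)$, since $\partial_tu(t,0)\to0$. By Proposition
\ref{adm}(iii), $b$ is constant, and so $b=b(0)=0$.

With $t=1$, the estimates \eqref{z} and \eqref{b} now show that
$f_1(x)=O(1+|x|)$. The lemma follows from \eqref{close}.
\end{proof}

Under either hypothesis of the theorem, Proposition \ref{smooth} now shows that
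$u$ is smooth and $\partial_t^2u=\cl u$. In particular, $f_t$ is smooth.

Suppose that $f$ is bounded, $M>\az$ and $w(D)+q\le M$. For $t\le1$, the
right-hand side of \eqref{high} is at most $At^{\az-M-\nu}$. We integrate $\nu$
times from $t$ to $1$. The values at $1$ are $O(\|f\|_\infty)$ by \eqref{DP},
and $\az-M<0$. Therefore
\begin{equation}\label{ua}
\|D\partial_t^qu(t,\cdot)\|_\infty\ls\|f\|_{\glip_\az}t^{\az-M},\qquad0<t\le1 .
\end{equation}

Suppose instead that $B$ is stable and $w(D)+q=M>\az$. We then integrate
\eqref{high} $\nu$ times from $t$ to $\infty$. The limits at $\infty$ vanish by
Lemma \ref{growth} and Proposition \ref{smooth}(iii). Therefore
\begin{equation}\label{ub}
\|D\partial_t^qu(t,\cdot)\|_\infty\ls At^{\az-M},\qquad t>0 .
\end{equation}

By Lemma \ref{alg} and the equation $\cl u=\partial_t^2u$, the function
$DY^lf_t$ is a linear combination of terms
\[
t^qD'\partial_t^{q+2l'}u(t,\cdot),\qquad0\le q<\nu,\quad w(D')+2l'=w(D)+2l .
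\]
Applying \eqref{ua} or \eqref{ub} to each term, with $M=N+q$, we obtain (a) and
(b). \hfill$\square$

\section{Proof of Theorem \ref{t4}}\label{s5}

We treat the two cases together, with $K'$ as in \eqref{Kprime}. If $B$ is
stable, then for each $x$ we can choose $s\simeq\log(e+|x|)$ so that
$|e^{jsB}x|\le1$ for all $j\ge1$. Then \eqref{flow} gives
\begin{equation}\label{log}
|f(x)|\ls K\big(\log(e+|x|)\big)^{\az/2}+\max_{|y|\le1}|f(y)| .
\end{equation}
So in both cases $f$ has at most polynomial growth. Define
\[
R_s=I-(I-U_s)^m=\sum_{j=1}^m(-1)^{j+1}\binom mjU_{js}.
\]
By \eqref{flow}, $\|f-R_sf\|_\infty\le Ks^{\az/2}$. It is essential below that
the sum has no term with $j=0$. Let $t_0$ be as in Lemma \ref{norms}(ii).

\begin{prop}\label{band}
For $0<t\le t_0$, there is $G_t\in\mathcal O$ such that
\[
\|f-G_t\|_\infty\ls Kt^\az\qquad\text{and}\qquad
\spec G_t\subset\{\xi:\rho_t(\xi)\le C\}.
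\]
\end{prop}

\begin{proof}
Choose a real Schwartz function $\kappa$ on $V$, with integral $1$, whose
Fourier transform is supported in the unit ball of $V$. For continuous $g$ of
polynomial growth, let
\[
J_tg(x)=\sum_{j=1}^k(-1)^{j+1}\binom kj\int_Vg(x+jth)\,\kappa(h)\,dh .
\]
This is again a continuous function of polynomial growth. Since
$f-J_tf=(-1)^k\int_V\Delta_{th}^kf\,\kappa(h)\,dh$, condition \eqref{trans}
gives $\|f-J_tf\|_\infty\ls Kt^\az$.

The operator $J_t$ is a Fourier multiplier. Its symbol is smooth, has bounded
derivatives, and is supported in $\Sigma=\{\xi:t|\xi_V|\le1\}$, where $\xi_V$
is the orthogonal projection of $\xi$ on $V$. Thus
\begin{equation}\label{specs}
\spec J_tg\subset\Sigma\cap\spec g,\qquad\spec U_sg=e^{sB^*}\spec g .
\end{equation}
We set
\[
G_t=(J_tR_{t^2})^{n-1}J_tf .
\]
The operators $J_t$ and $R_{t^2}$ are bounded for the supremum norm, uniformly
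in $t$. The identity $I-W_1\cdots W_N=\sum_pW_1\cdots W_{p-1}(I-W_p)$ therefore
gives $\|f-G_t\|_\infty\ls Kt^\az$.

Expanding the factors $R_{t^2}$, we write $G_t$ as a linear combination of the
functions
\[
J_tU_{j_1t^2}J_tU_{j_2t^2}\cdots J_tU_{j_{n-1}t^2}J_tf,\qquad
1\le j_1,\dots,j_{n-1}\le m .
\]
Let $\xi$ lie in the spectrum of one of them. Put $r_1=0$ and
$r_p=-(j_1+\dots+j_{p-1})$ for $2\le p\le n$. These are $n$ distinct integers
in $[-nm,0]$. Repeated use of \eqref{specs} shows that
$e^{r_pt^2B^*}\xi\in\Sigma$ for every $p$. Hence
$t|\xi\cdot e^{r_pt^2B}v_i|\le|v_i|$ for all $i$ and $p$, and Lemma
\ref{norms}(ii) gives $\rho_t(\xi)\le C$. In particular $\spec G_t$ is compact,
so $G_t\in\mathcal O$.
\end{proof}

Write $G=G_{t_0}$, and put $G_t=G$ for $t>t_0$. Then
$\|f-G_t\|_\infty\ls Kt^\az$ for all $t>0$. We next smooth along the flow. With
$M_s=\int_1^2U_{rs}\,dr$, let
\[
\Psi_s=\int_{[1,2]^m}R_{(r_1+\dots+r_m)s}\,dr
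=\sum_{j=1}^m(-1)^{j+1}\binom mjM_{js}^m,\qquad F_t=\Psi_{t^2}G_t .
\]
Then $F_t\in\mathcal O$, and
\begin{equation}\label{F0}
\|f-F_t\|_\infty\le\|f-\Psi_{t^2}f\|_\infty+2^m\|f-G_t\|_\infty\ls Kt^\az,
\qquad t>0 .
\end{equation}
The operator $Y$ generates the group $U_s$. So, on smooth functions,
\begin{equation}\label{YM}
Y^lM_s^m=s^{-l}(U_{2s}-U_s)^lM_s^{m-l},\qquad0\le l\le m .
\end{equation}
Taking $l=m$, writing $G_t=f+(G_t-f)$ and using \eqref{flow}, we get
\begin{equation}\label{Fm}
\|Y^mF_t\|_\infty\ls t^{-2m}\max_{1\le j\le m}\|(U_{jt^2}-I)^mG_t\|_\infty
\ls Kt^{\az-2m},\qquad t>0 .
\end{equation}
Formula \eqref{YM} also shows that
\begin{equation}\label{rep}
Y^lF_t=t^{-2l}\int U_{rt^2}G_t\,d\sigma_l(r),\qquad0\le l\le m,
\end{equation}
where $\sigma_l$ is a finite signed measure on $[1,2m^2]$ that depends only on
$l$ and $m$.

Because of \eqref{F0}, \eqref{Fm} and Lemma \ref{alg}, the theorem will follow
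once we prove that
\begin{equation}\label{goal}
\|DY^lF_t\|_\infty\ls K't^{\az-2m}\qquad\text{if }w(D)+2l=2m\text{ and }w(D)>0,
\end{equation}
for $t\le1$ in case (a) and for all $t>0$ in case (b).

\medskip
\noindent\emph{The range $t\ge t_0$.} We first show that
\begin{equation}\label{gradG}
\|\nabla G\|_\infty\ls K' .
\end{equation}
In case (a), this is Bernstein's inequality, since $\|G\|_\infty\ls K'$.

In case (b), the function $H=(U_1-I)^mG$ satisfies $\|H\|_\infty\ls K$, and its
spectrum lies in a fixed compact set. So $\|\nabla H\|_\infty\ls K$. Fix $x$,
and consider the vectors
\[
b_j=\nabla(U_jG)(x)=e^{jB^*}(\nabla G)(e^{jB}x),\qquad j=0,1,2,\dots
\]
They tend to $0$, since $B$ is stable and $\nabla G$ is continuous. The $m$th
differences of this sequence are the vectors $\nabla(U_jH)(x)$, which are
$O(Ke^{-cj})$ uniformly in $x$. Summing $m$ times from $j$ to $\infty$, we get
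$|b_j|\ls Ke^{-cj}$. The case $j=0$ is \eqref{gradG}.

By \eqref{gradG} and Bernstein's inequality, every derivative of $G$ of
positive order is $O(K')$. If $D$ has $p\ge1$ factors, the chain rule gives
$\|DU_sG\|_\infty\ls K'\|e^{sB}\|^p$. Inserting this in \eqref{rep}, we obtain
\eqref{goal} for $t_0\le t\le1$. In case (b) we obtain
$\|DY^lF_t\|_\infty\ls Ke^{-ct^2}$, and hence \eqref{goal}, for all $t\ge t_0$.

\medskip
\noindent\emph{The range $t<t_0$.} Let $Z_t=F_t-F_{2t}$. By \eqref{F0} and
\eqref{Fm},
\[
\|Z_t\|_\infty\ls Kt^\az,\qquad\|Y^mZ_t\|_\infty\ls Kt^{\az-2m}.
\]
The Landau-Kolmogorov inequality, applied to $r\mapsto Z_t(e^{rB}x)$ on $\rr$,
gives
\[
\|Y^lZ_t\|_\infty\ls Kt^{\az-2l},\qquad0\le l\le m .
\]
Since $\rho_t$ increases with $t$, the spectra of both $G_t$ and $G_{2t}$ lie
in $\{\rho_t\le C\}$. By \eqref{rep}, \eqref{specs} and Lemma \ref{norms}(i),
so does the spectrum of $Y^lZ_t$, with a larger $C$. On this set
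$|\xi\cdot B^jv_i|\ls t^{-2j-1}$. Applying Bernstein's inequality once for each
factor of $D$, we find that
\[
\|DY^lZ_t\|_\infty\ls Kt^{\az-2l-w(D)}=Kt^{\az-2m}.
\]
Now choose the integer $N$ with $t_0\le2^Nt<2t_0$, and write
\[
F_t=F_{2^Nt}+\sum_{j=0}^{N-1}Z_{2^jt}.
\]
The first term belongs to the range already treated, since $2t_0\le1$. As
$\az<2m$, we conclude that
\[
\|DY^lF_t\|_\infty\ls K'\sum_{j=0}^N(2^jt)^{\az-2m}\ls K't^{\az-2m}.
\]
This establishes \eqref{goal} and Theorem \ref{t4}. \hfill$\square$

\section{Sharpness of the conditions}\label{s6}

\begin{thm}\label{t6}
In {\rm(a)}--{\rm(c)}, let $\cl$ be the standard operator.
\begin{enumerate}
\item[\rm(a)] For bounded continuous functions, neither of the conditions
\eqref{trans} and \eqref{flow} implies the other.
\item[\rm(b)] Every $f\in\gglip_\az$ is $O((\log|x|)^{\az/2})$ as
$|x|\to\infty$, after a change on a null set. The function
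\[
f^*(x)=\big(\log(e+|x|^2)\big)^{\az/2}
\]
belongs to $\gglip_\az$, so this rate is attained for every $\az>0$.
\item[\rm(c)] If $\az>2$, then $\sup_x|\Delta_{\lambda x}^kf^*(x)|=\infty$ for
every $\lambda>0$ and $k\ge1$. Thus \eqref{line} fails in $\gglip_\az$ even for
$h=\lambda x$ with $\lambda$ small.
\item[\rm(d)] If $Q=B=I$ and $\az\ge1$, then $f^*$ satisfies \eqref{trans} and
\eqref{flow} but is not admissible. Thus stability cannot be dropped from
Theorem \ref{t2}{\rm(b)}.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The function $f(x)=\sin x_1$ satisfies \eqref{trans}. For each $s>0$, the
function $(U_s-I)^mf$ is a sum of sines of $x_1$ with distinct positive
frequencies, and one of the coefficients is $\pm1$. Its mean square is at least
$1/2$, so \eqref{flow} fails as $s\to0$.

Next, let $f(x)=(1+\log^2|x|)^{-1}$, with $f(0)=0$. This function satisfies
\eqref{flow}, because all derivatives of $r\mapsto(1+r^2)^{-1}$ are bounded.
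But $|\Delta_h^kf(0)|\sim(\log|h|)^{-2}$ as $h\to0$, so \eqref{trans} fails.

(b) The growth bound follows from Theorem \ref{t2}(b) and \eqref{log}.

All derivatives of $f^*$ of positive order are bounded. This gives
\eqref{trans} for $|h|\le1$, and also for $|h|>1$ if $\az\ge1$. If $\az<1$,
then \eqref{trans} holds because $f^*$ is the $\az$th power of a Lipschitz
function.

To verify \eqref{flow}, write $f^*(x)=\phi(\log|x|)$ for $x\neq0$, with
$\phi(r)=(\log(e+e^{2r}))^{\az/2}$. Then
$|\phi^{(l)}(r)|\ls(1+|r|)^{\az/2-l}$ for $l\ge0$. If $s\le1$ or $|r|\ge2ms$,
it follows that
\[
|\Delta_{-s}^m\phi(r)|\le s^m\sup_{[r-ms,\,r]}|\phi^{(m)}|\ls s^{\az/2}.
\]
In the remaining case, each term of the difference is $O(s^{\az/2})$. Theorem
\ref{t2}(b) now shows that $f^*\in\gglip_\az$.

(c) Put $L=\log|x|^2$. As $|x|\to\infty$,
\[
f^*((1+j\lambda)x)=L^{\az/2}+\az L^{\az/2-1}\log(1+j\lambda)+o(L^{\az/2-1}).
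\]
Hence
$\Delta_{\lambda x}^kf^*(x)=\big(\az(\Delta_\lambda^k\log)(1)+o(1)\big)L^{\az/2-1}$.
The number $(\Delta_\lambda^k\log)(1)$ is not zero, since the $k$th derivative
of the logarithm has constant sign. So the difference is unbounded, whereas the
right-hand side of \eqref{line} is at most $K\lambda^{\az/2}$ for
$h=\lambda x$.

(d) The conditions \eqref{trans} and \eqref{flow} are the same for $B=I$ as for
$B=-I$, so $f^*$ satisfies them. For $B=I$ we have $Q_s=\frac12(e^{2s}-1)I$,
and therefore $T_sf^*(0)\ge cs^{\az/2}$ for $s\ge1$. Since $\mu_t(s)$ decays
like $s^{-3/2}$, we get $P_tf^*(0)=\infty$ when $\az\ge1$.
\end{proof}

\end{document}
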